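\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\Aa{{\mathcal A}}
\def\Dd{{\mathcal D}}
\def\Ee{{\mathcal E}}
\def\Gg{{\mathcal G}}
\def\Hh{{\mathcal H}}
\def\Kk{{\mathcal K}}
\def\Oo{{\mathcal O}}
\def\Rr{{\mathcal R}}
\def\Xx{{\mathcal X}}
\def\Zz{{\mathcal Z}}
\def\gog{{\mathfrak g}}
\def\Xtilde{\widetilde{X}}
\def\eps{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\coker}{coker}

\title{Deformations of strongly-rational manifolds\\ and of birational contractions}
\author{Claude}
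\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A projective manifold $X$ is strongly-rational if it admits a birational
contraction $\varphi$ onto $\PP^n$. Ionescu and Naie stated that this
property is stable under small deformations. We show that the statement
needs a hypothesis, and we prove it under a sharp one: $K_X\cdot C\le 0$ for
every curve $C$ in the indeterminacy locus of $\varphi$. Under this
hypothesis the projective space may be replaced by any variety with
canonical Gorenstein singularities.

The bound cannot be raised to $K_X\cdot C\le 1$, as a toric threefold shows.
Without any bound even rationality is lost: in every dimension $n\ge4$ we
construct a strongly-rational manifold with a deformation whose very general
member is not stably rational.
\end{abstract}

\section*{Introduction}

Rational connectedness is preserved in smooth families, whereas rationality
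is not, by the work of Hassett, Pirutka and Tschinkel \cite{HPT}. One is thus
led to ask which birational maps to the projective space survive a
deformation of their source.

A birational map $\varphi:X\dashrightarrow Z$ of normal projective varieties
is a \emph{birational contraction} if its inverse contracts no divisor.
Equivalently, $\varphi$ identifies an open subset of $X$ with an open subset
of $Z$ whose complement has codimension at least $2$. Following \cite{BBI}, a
manifold is \emph{strongly-rational} if it has a birational contraction onto
$\PP^n$. A general line then gives a \emph{quasi-line} on $X$, that is, a
smooth rational curve with normal bundle $\Oo_{\PP^1}(1)^{\oplus(n-1)}$.

One of the main results of Ionescu and Naie, \cite[Theorem 4.5]{IN}, asserts
that small deformations of strongly-rational manifolds are strongly-rational;
see also \cite[Theorem 2.7]{I}. Their argument follows the quasi-lines in the
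family. We shall see that the assertion is false in this generality. We
replace it by a sharp statement, which holds for contractions onto much more
general targets. The relevant condition on $\varphi$ is
\begin{equation}\tag{$*$}
 K_X\cdot C\le 0\quad\text{for every curve $C$ in the indeterminacy locus of }\varphi .
\end{equation}

In Section \ref{s1} we exhibit a strongly-rational toric threefold that
deforms to a Fano threefold which is not strongly-rational, Theorem
\ref{toric}. The indeterminacy locus is a single curve, with $K_X\cdot C=1$.

In Section \ref{s2} we prove that the volume of a movable divisor is
preserved under deformation as soon as $-K_X$ is nef on its base locus,
Theorem \ref{ext}. The closest earlier work is that of de Fernex and Hacon
\cite{dFH}. They extend sections of adjoint divisors of canonical pairs, and
deduce that the movable cone of a $\QQ$-factorial terminal Fano variety is
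locally constant. Here nothing is assumed about $K_X$ outside the base locus,
so the divisor need not be the adjoint divisor of any such pair on $X$.

Section \ref{s3} contains the main result, Theorem \ref{main}: a birational
contraction satisfying $(*)$, onto any variety with canonical Gorenstein
singularities, deforms with $X$, provided the pull-back of an ample divisor
does. In particular $(*)$ makes strong rationality stable, Corollary
\ref{sr}. By Section \ref{s1}, the bound in $(*)$ is the best possible.

In Section \ref{s4} we show that without $(*)$ not even stable rationality
need survive, in any dimension $n\ge4$, Theorem \ref{irr}. This strengthens
the result of \cite{HPT}, on which it relies: the rational special fibre can
be taken to contain all of $\PP^n$ except finitely many linear subspaces of
codimension $2$. We do not know whether the same can happen for threefolds;
see the last section.

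We work over $\CC$ and use the terminology of \cite{KM} for pairs; $a(F;X,\Delta)$
denotes the \emph{log} discrepancy of a divisor $F$ over $X$. We write $P(V)$
for the bundle of lines in $V$. A \emph{small deformation} of $X$ is a smooth
projective morphism $\Xx\to T$ onto a smooth connected affine curve, with
fibre $X$ over a point $0$. We shrink $T$ around $0$ freely, and so assume
that $X\sim0$ on $\Xx$.

\section{A toric threefold}\label{s1}

\begin{thm}\label{toric}
There is a smooth projective family of threefolds $X_t$, $t\in\CC$, such that:
\begin{enumerate}
\item[\rm(i)] $X_0$ is toric and has a birational contraction onto $\PP^3$
whose indeterminacy locus is a smooth rational curve $C$ with
$K_{X_0}\cdot C=1$;
\item[\rm(ii)] for $t\ne0$, $X_t$ is a Fano threefold which is not
strongly-rational.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\sigma:B\to\PP^2$ be the blowing-up of a point $b$, with exceptional
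curve $e$. Let $H$ be the pull-back of a line and $x_0,x_1,x_2$ the
coordinates of $\PP^2$. A section of $T_{\PP^2}(-1)$ vanishing at $b$ gives
an exact sequence of vector bundles
\[
0\to\Oo_B(e)\to\sigma^*\big(T_{\PP^2}(-1)\big)\to\Oo_B(H-e)\to0 .
\]
Multiplying the extension class by $t$, we get a family of bundles $V_t$.
We put $X_t=P(V_t)$.

(i) The threefold $X_0=P(\Oo_B(e)\oplus\Oo_B(H-e))$ is toric. Let $y$ and $z$
be equations of the disjoint sections $P(\Oo_B(e))$ and $P(\Oo_B(H-e))$, and
let $u$ be an equation of $e$. The open set $z\ne0$ is the total space of
$\Oo_B(H-2e)$. Hence the open set $uz\ne0$ is the total space of $\Oo(1)$
over $\PP^2-\{b\}$, and
\[
\varphi=[x_0z:x_1z:x_2z:u^2y]
\]
maps it isomorphically onto the complement of a line in $\PP^3$. The
indeterminacy locus is $C=\{u=z=0\}\simeq e$. Its normal bundle is a sum of
line bundles of degrees $e^2=-1$ and $(2e-H)\cdot e=-2$. So $K_{X_0}\cdot C=1$.

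(ii) For $t\neq0$, $X_t$ is isomorphic to the divisor $\sum x_iy_i=0$ in
$B\times\PP^2$, where the $y_i$ are coordinates on the second factor. If $H'$
is the corresponding hyperplane class, then
\[
-K_{X_t}=H+(H-e)+2H',
\]
which is ample. Suppose that an open subset $U\subset X_t$ is isomorphic to
the complement of a closed set of codimension $\ge2$ in $\PP^3$. Every line
bundle on $U$ is some $\Oo(d)$, and its sections are the forms of degree $d$.
Each of $H$, $H-e$, $H'$ has two independent sections, so has positive
degree on $U$. As $-K_U=\Oo(4)$, all three have degree $1$.

Thus $x_0,x_1,x_2$ become independent linear forms on $\PP^3$, and so do
$y_0,y_1,y_2$. But the relation $\sum x_iy_i=0$ forces $y=Mx$ for a constant
skew-symmetric $3\times3$ matrix $M$. Such a matrix is singular, a
contradiction.
\end{proof}

\begin{remark}
The proofs of Lemmas 4.6 and 4.7 in \cite{IN} identify the fibre over $0$ of
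a component of the relative Hilbert scheme with the component determined by
the quasi-line on $X_0$. That fibre may have further components. In the
example, the lines deform to curves of degree $1$ on $H$ and on $H'$. Those
passing through a general point $x\in X_t$ degenerate to the union of the
fibres through $x$ of the two projections. This union is singular at $x$, so
condition 2) of \cite[Theorem 4.2]{IN} is lost.
\end{remark}

\section{Extension of sections}\label{s2}

In this section $\Xx\to T$ is a small deformation of an $n$-fold $X$, with
generic fibre $\Xx_\eta$. We fix a divisor $\Dd$ and an ample divisor $\Aa$
on $\Xx$, and put $\Dd_\tau=\Dd+\tau\Aa$. Their restrictions to $X$ are
denoted by $D$, $A$ and $D_\tau$.

\begin{thm}\label{ext}
Assume that the base locus of $|D|$ lies in a closed set $\Sigma\subset X$ of
codimension at least $2$, and that $K_X\cdot C\le0$ for every curve
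$C\subset\Sigma$. Then:
\begin{enumerate}
\item[\rm(i)] $\vol(\Xx_\eta,\Dd)=\vol(X,D)$;
\item[\rm(ii)] there are arbitrarily small rational numbers $\tau>0$ such
that, after shrinking $T$, the restriction
$H^0(\Xx,m\Dd_\tau)\to H^0(X,mD_\tau)$ is surjective for all sufficiently
divisible $m$.
\end{enumerate}
\end{thm}

We shall lower $\tau$ step by step, running each time a minimal model program
for a new boundary. The control of the central fibre by discrepancies follows
\cite[Section 4]{dFH}. The boundary is built from a nef divisor on a higher
model, as in the theory of generalized pairs \cite{BZ}.

Put $X^\circ=X-\Sigma$.

\begin{definition}
A birational map $\Xx\dashrightarrow\Xx'$ over a neighbourhood of $0$, with
$\Xx'$ normal, $\QQ$-factorial and projective over $T$, is \emph{admissible} if
\begin{enumerate}
\item[(a)] it is an isomorphism in codimension $1$;
\item[(b)] it is an open immersion on a neighbourhood of $X^\circ$;
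\item[(c)] the fibre $X'$ over $0$ is a normal variety, in which
$X'-X^\circ$ has codimension at least $2$.
\end{enumerate}
Strict transforms on $\Xx'$ are denoted by a prime. A rational number
$\tau>0$ is \emph{good} if $\Dd'_\tau$ is nef over $T$ for some admissible
$\Xx'$.
\end{definition}

Two remarks will be used below. First, by (b) and (c), sufficiently divisible
multiples of a divisor on $\Xx$ and of its strict transform have the same
sections on $X$ and on $X'$. Let $C'\subset X'$ be a curve meeting $X^\circ$
and $C\subset X$ the corresponding curve. Some section of $D$ does not vanish
on $C$, so $\Dd'\cdot C'\ge0$. For $m\gg0$, a general member of $|mA|$ meets
$C$ only inside $X^\circ$, so $\Aa'\cdot C'\ge A\cdot C$. Therefore
\begin{equation}\label{pos}
\Dd'_\tau\cdot C'\ge\tau A\cdot C>0\qquad\text{for every }\tau>0 .
\end{equation}
Secondly, the volume of a nef divisor is its top self-intersection, which is
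constant in a flat family. Together with (a), this gives
\begin{equation}\label{vol}
\vol(\Xx_\eta,\Dd_\tau)=\vol(X,D_\tau)\qquad\text{for every good }\tau .
\end{equation}

\begin{lem}\label{step}
Let $\theta>0$ be a rational number such that $\Dd_\theta$ is big over $T$.
There is a rational $\delta\in(0,1)$ such that, for every good $\tau>\theta$,
the number $\tau'=(1-\delta)\tau+\delta\theta$ is good and has the
surjectivity property of Theorem \ref{ext}\,{\rm(ii)}.
\end{lem}

\begin{proof}
Write $\Dd_\theta\sim_\QQ\Hh+\Ee$, with $\Hh$ ample and $\Ee$ effective. As
$X\sim0$, we may assume that $\Ee$ does not contain $X$. Choose an integer
$k>0$ and a rational $\eps>0$ such that $k\theta A-K_X$ is nef and
$(X,8\eps\Ee|_X)$ is log canonical. We take $\delta=\eps/(k+\eps)$, so that
\[
(k+\eps)\Dd_{\tau'}=k\Dd_\tau+\eps\Dd_\theta .
\]
Let $\Xx'$ be admissible, with $\Dd'_\tau$ nef over $T$. Take a common
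projective resolution $\alpha:W\to\Xx$, $\beta:W\to\Xx'$, which is an
isomorphism over a neighbourhood of $X^\circ$, and on which the strict
transform $S$ of $X$ is smooth. By (a), $\alpha$ and $\beta$ have the same
exceptional divisors.

\medskip
\noindent\emph{Step 1: a boundary on $\Xx'$.}
The divisor $N=k\beta^*\Dd'_\tau-\alpha^*K_\Xx$ is nef on the fibre of $W$
over $0$. Indeed, let $\Gamma$ be a curve in this fibre. If
$\alpha(\Gamma)\subset\Sigma$, then both $\beta^*\Dd'_\tau$ and
$-\alpha^*K_\Xx$ are non-negative on $\Gamma$; this is the only place where the
hypothesis on $K_X$ is used. Otherwise \eqref{pos} gives
$N\cdot\Gamma\ge(k\tau A-K_X)\cdot\alpha(\Gamma)\ge0$.

As $\Xx$ is smooth, there is an effective exceptional $\QQ$-divisor $J$ with
$\eps\alpha^*\Hh-J$ ample. We take it so small that $(S,8J|_S)$ is log
canonical. The divisor $N+\eps\alpha^*\Hh-J$ is ample on the fibre over $0$,
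hence ample after shrinking $T$. By Bertini's theorem it is $\QQ$-linearly
equivalent to an effective $M$, not containing $S$, with $(S,8M|_S)$ log
canonical. Put
\[
\Theta=M+J+\eps\alpha^*\Ee,\qquad\Delta=\beta_*\Theta .
\]
Then $\Delta$ is big over $T$, and
$\alpha^*K_\Xx+\Theta\sim_\QQ k\beta^*\Dd'_\tau+\eps\alpha^*\Dd_\theta$.
Pushing forward, we get
\begin{equation}\label{adj}
K_{\Xx'}+\Delta\sim_\QQ(k+\eps)\Dd'_{\tau'} .
\end{equation}

\noindent\emph{Step 2: for every divisor $F$ over $X$,}
\begin{equation}\label{disc}
a(F;X',\Delta|_{X'})\ge\tfrac58\,a(F;X).
\end{equation}
Let $R=\alpha^*K_\Xx+\Theta-\beta^*(K_{\Xx'}+\Delta)$. The divisors $R$ and
$\eps(\alpha^*\Dd_\theta-\beta^*\Dd'_\theta)$ are exceptional and
$\QQ$-linearly equivalent, hence equal. Moreover
\[
\alpha^*\Dd_\theta-\beta^*\Dd'_\theta=
(\alpha^*\Dd_\tau-\beta^*\Dd'_\tau)+(\tau-\theta)(\beta^*\Aa'-\alpha^*\Aa).
\]
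Both summands are effective by the negativity lemma \cite[3.39]{KM}, because
$\beta^*\Dd'_\tau$ and $\alpha^*\Aa$ are nef over $T$. Hence $R\ge0$. Since
$\alpha^*X=\beta^*X'$, restriction to $S$ and adjunction give
\[
a(F;X',\Delta|_{X'})=a(F;X)-\ord_F(\Theta|_S)+\ord_F(R|_S).
\]
By our choices, and because $a(F;S)\le a(F;X)$, each of the three summands of
$\Theta|_S$ has order at most $\frac18a(F;X)$ along $F$. This proves
\eqref{disc}.

In particular $(X',\Delta|_{X'})$ is klt. If $F$ is exceptional over $X$,
then $a(F;X)\ge2$, so $a(F;X',\Delta|_{X'})>1$.

\medskip
\noindent\emph{Step 3: the minimal model is admissible.}
By inversion of adjunction \cite[5.50]{KM}, the pair $(\Xx',X'+\Delta)$ is
plt after shrinking $T$. The divisor \eqref{adj} is big over $T$. So by
\cite[Corollary 1.4.2]{BCHM} there is a $(K_{\Xx'}+\Delta)$-minimal model
program over $T$,
\[
\Xx'=\Xx^0\dashrightarrow\Xx^1\dashrightarrow\cdots\dashrightarrow\Xx^l ,
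\]
such that $\Dd^l_{\tau'}$ is nef over $T$. The central fibres $X^i$ are
linearly trivial. Hence the pairs $(\Xx^i,X^i+\Delta^i)$ are plt, and the
$X^i$ are normal varieties by \cite[5.51]{KM}.

On a common resolution of $\Xx^0$ and $\Xx^i$, the pull-back of
$K_{\Xx^0}+X^0+\Delta^0$ exceeds that of $K_{\Xx^i}+X^i+\Delta^i$ by an
effective divisor which does not contain the strict transform of $X$.
Restricting to this strict transform and using Step 2, we get
\begin{equation}\label{term}
a(F;X^i,\Delta^i|_{X^i})>1\qquad\text{for every $F$ exceptional over }X .
\end{equation}

We check (b) and (c) by induction on $i$. Suppose that they hold for $\Xx^i$.
The curves of the next extremal ray are negative on $\Dd^i_{\tau'}$, so by
\eqref{pos} none of them meets $X^\circ$. By Zariski's Main Theorem the next
step is an isomorphism near $X^\circ$, which gives (b). A prime divisor on
$X^{i+1}$ has log discrepancy at most $1$. By \eqref{term} it is a divisor on
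$X$, so it meets $X^\circ$. This gives (c).

If a divisor contracted by a step met $X^i$, it would do so in codimension
$1$, hence inside $X^\circ$, which is impossible. So (a) holds after
shrinking $T$, and $\tau'$ is good.

Finally, for sufficiently divisible $m$, the divisor
$m\Dd^l_{\tau'}-K_{\Xx^l}-\Delta^l$ is nef and big over $T$. The
Kawamata--Viehweg theorem gives $H^1(\Xx^l,m\Dd^l_{\tau'})=0$. As
$X^l\sim0$, all sections of $m\Dd^l_{\tau'}$ on $X^l$ extend to $\Xx^l$. By
admissibility, this is the required surjectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
Large rational numbers are good, with $\Xx'=\Xx$. Let $\tau_0\ge0$ be the
infimum of the good numbers. By \eqref{vol} and the continuity of the volume,
\[
\vol(\Xx_\eta,\Dd_{\tau_0})=\vol(X,D_{\tau_0}).
\]
Suppose that $\tau_0>0$. The right-hand side is positive, as $D$ is
effective. So $\Dd_\theta$ is big over $T$ for some rational
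$\theta\in(0,\tau_0)$. The number $\delta$ in Lemma \ref{step} does not depend
on $\tau$. Applied to a good $\tau$ close to $\tau_0$, the lemma produces a
good number smaller than $\tau_0$, which is absurd.

Thus $\tau_0=0$, and (i) follows. By \eqref{vol}, $\Dd_\theta$ is now big
over $T$ for every $\theta>0$. The lemma, applied to small good numbers,
gives (ii).
\end{proof}

\section{Stability of birational contractions}\label{s3}

\begin{thm}\label{main}
Let $\varphi:X\dashrightarrow Z$ be a birational contraction from a projective
manifold onto a projective variety with canonical Gorenstein singularities,
and assume that $\varphi$ satisfies $(*)$. Let $\Xx\to T$ be a small
deformation of $X$, to which the class $\varphi^*L$ extends for some ample
divisor $L$ on $Z$.

Then, after shrinking $T$, there are a flat projective family $\Zz\to T$ with
$Z_0=Z$ and a rational map $\Xx\dashrightarrow\Zz$ over $T$ which induces
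$\varphi$ on $X$ and a birational contraction $X_t\dashrightarrow Z_t$ on
every fibre.
\end{thm}

\begin{proof}
We may assume that $L$ is very ample. Let $\Dd$ extend $D=\varphi^*L$. Fix a
resolution $\mu:\Xtilde\to X$, $\nu:\Xtilde\to Z$ of $\varphi$, and write
$\mu^*D=\nu^*L+F_0$, where $F_0\ge0$ is the fixed part of the linear system
defining $\varphi$. Let $U$ be a common open subset of $X$ and $Z$, with
$Z-U$ of codimension $\ge2$. Choose $r>0$ such that $G=K_Z+rL$ is very ample
and its section ring is generated in degree $1$. The divisor
$\Gg=K_\Xx+X+r\Dd$ restricts to $G$ on $U$.

\medskip
\noindent\emph{Claim: after shrinking $T$, every section of $G$ on $U$
extends to a section of $\Gg$ on $\Xx$.}

Theorem \ref{ext} applies, with $\Sigma$ the indeterminacy locus of
$\varphi$. As $D$ is big, part (i) allows us to write $\Dd\sim_\QQ\Hh+\Ee$,
with $\Hh$ ample and $\Ee$ effective, not containing $X$. Choose a rational
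$\eps\in(0,1)$ such that $(\Xtilde,\eps\mu^*(\Ee|_X))$ is klt. Then choose
$\tau$ and $m$ as in part (ii), with $\eps\Hh-r\tau\Aa$ ample and $m\tau A$
very ample.

Let $\alpha:W\to\Xx$ be a log resolution of $X+\Ee$ and of $|m\Dd_\tau|$,
such that the strict transform $S$ of $X$ dominates $\Xtilde$. We omit
pull-backs to $S$ from the notation. Let $F$ be the fixed part of
$|m\alpha^*\Dd_\tau|$. All sections of $mD_\tau$ extend, so $F$ does not
contain $S$ and $F|_S\le mF_0$. Put
$\Gamma=\frac{r-\eps}{m}F+\eps\alpha^*\Ee$. The divisor
\[
r\alpha^*\Dd-\Gamma\sim_\QQ\tfrac{r-\eps}{m}\,(m\alpha^*\Dd_\tau-F)
+\alpha^*\big(\eps\Hh-(r-\eps)\tau\Aa\big)
\]
is nef and big over $T$. By the Kawamata--Viehweg theorem,
$H^1(W,K_W+r\alpha^*\Dd-\lfloor\Gamma\rfloor)=0$. Hence the restriction
\[
H^0(W,K_W+S+r\alpha^*\Dd-\lfloor\Gamma\rfloor)\longrightarrow
H^0(S,K_S+rD-\lfloor\Gamma\rfloor|_S)
\]
is surjective. The space on the left is contained in $H^0(\Xx,\Gg)$. By the
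choice of $\eps$,
\[
\lfloor\Gamma\rfloor|_S\le rF_0+\lfloor\eps\,\alpha^*\Ee|_S\rfloor\le rF_0+K_{S/\Xtilde}.
\]
So the space on the right contains $H^0(\Xtilde,K_{\Xtilde}+r\nu^*L)$. The
latter equals $H^0(Z,G)=H^0(U,G)$, because $Z$ is canonical. The claim
follows.

\medskip
Consider the graded algebra
$\Rr=\bigoplus_{k\ge0}H^0(\Xx,k\Gg)\otimes_{\Oo(T)}\Oo_{T,0}$. Its graded
pieces are free of finite rank. If $t$ is a local parameter at $0$, then
\[
\Rr/t\Rr\subset\bigoplus_kH^0(X,k\Gg|_X)\subset\bigoplus_kH^0(U,kG)
=\bigoplus_kH^0(Z,kG).
\]
By the claim these inclusions are equalities in degree $1$, hence in every
degree. By Nakayama's Lemma, $\Rr$ is generated in degree $1$. So $\Proj\Rr$
spreads out to a flat projective family $\Zz$ with $Z_0=Z$, and the natural
map $\Xx\dashrightarrow\Zz$ induces $\varphi$ on $X$.

On the generic fibre, this is the map to the $\Proj$ of the full section
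ring of a big divisor, and that ring is finitely generated. Such a map is a
birational contraction, see \cite[Lemma 1.6]{HK}. The same is then true on
all but finitely many fibres.
\end{proof}

\begin{cor}\label{sr}
Let $X$ be a projective manifold having a birational contraction onto
$\PP^n$ that satisfies $(*)$. In any small deformation of $X$, all fibres over
a Zariski neighbourhood of $0$ are strongly-rational.
\end{cor}

\begin{proof}
As $H^2(X,\Oo_X)=0$, any line bundle on $X$ extends after an \'etale base
change. So Theorem \ref{main} applies. In its proof we may take $L=\Oo(1)$
and $r=n+2$; then $G=\Oo(1)$ and $\Zz=\PP^n\times T$.
\end{proof}

Ample line bundles extend in the same way, so the corollary also covers the
smooth proper families considered in \cite{IN}. Likewise, $\PP^n$ may be
replaced by any manifold $Z$ with $H^1(Z,T_Z)=H^2(Z,\Oo_Z)=0$, for instance a
rational homogeneous space.

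Condition $(*)$ holds for surfaces, for morphisms, and whenever $-K_X$ is
nef. It also holds for a smooth threefold obtained by a flop from an arbitrary
iterated blow-up of $\PP^3$. By Theorem \ref{toric}, both Theorem \ref{main}
and Corollary \ref{sr} become false if $(*)$ is weakened to
$K_X\cdot C\le1$.

\section{Non-rational deformations}\label{s4}

\begin{thm}\label{irr}
For every $n\ge4$ there is a small deformation $\Xx\to T$ of an $n$-fold $X_0$
such that:
\begin{enumerate}
\item[\rm(i)] $X_0$ contains, as an open subset, the complement in $\PP^n$ of
finitely many linear subspaces of codimension $2$;
\item[\rm(ii)] $X_t$ is not stably rational, for all but countably many
$t\in T$.
\end{enumerate}
\end{thm}

We start from a quadric surface bundle over $\PP^2$ which is visibly
strongly-rational. We then modify it over finitely many points, until every
deformation of its discriminant comes from a deformation of the bundle. The
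idea of killing obstructions by elementary transformations is borrowed from
de Jong \cite{dJ}, who performs them along curves. Here it is essential that
they take place over points, so that (i) is preserved.

\begin{definition}
An \emph{octic bundle} $(B,V,q)$ consists of the blow-up $B$ of $\PP^2$ at
finitely many distinct points, a rank $4$ vector bundle $V$ on $B$, and a
symmetric map $q:V\to V^*$. The divisor $\Delta$ of $\det q$ is required to
be a smooth plane curve of degree $8$ that avoids the blown-up points.
\end{definition}

Locally $q$ has a diagonal form $\langle u_1,u_2,u_3,f\rangle$, where the
$u_i$ are units and $f$ is an equation of $\Delta$. So the quadric bundle
$Q=\{q=0\}\subset P(V)$ is a smooth projective fourfold, and the kernel $\Kk$
of $q|_\Delta$ is a line bundle. Evaluating $q$ on local liftings of sections
of $\Kk$ gives an isomorphism
\begin{equation}\label{sq}
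\Kk^{\otimes2}\simeq\Oo_\Delta(-\Delta).
\end{equation}
Thus $\xi=\Kk(4)$ satisfies $\xi^{\otimes2}\simeq\Oo_\Delta$, and
$\coker q\simeq\Kk^*\simeq\xi(4)$.

The first lemma is a standard residue argument; compare \cite{APS}.

\begin{lem}\label{bir}
The birational type of $Q$ depends only on $(\Delta,\xi)$.
\end{lem}

\begin{proof}
Regard $q$ as a form over $\CC(x,y)$, and fix an affine equation $f$ of
$\Delta$. The second residue of $q$ vanishes along every irreducible curve of
$\CC^2$ other than $\Delta$. At the generic point of $\Delta$, write
$q=\langle u_1,u_2,u_3,u_4f\rangle$ with units $u_i$. The residue is
$\langle u_4|_\Delta\rangle$. The last basis vector gives a rational section
of $\Kk$, whose square is sent to $u_4f$ by \eqref{sq}. An isomorphism
\eqref{sq} is unique up to a constant. So the class of $u_4|_\Delta$ modulo
squares depends only on $\xi$.

Hence two octic bundles with the same $(\Delta,\xi)$ give forms whose
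difference, in the Witt group $W(\CC(x,y))$, has no residues on $\CC^2$. By
Milnor's exact sequence \cite[IX.3.1]{Lam}, a class in $W(k(y))$ without
residues on the affine line comes from $W(k)$. Applying this with $k=\CC(x)$
and then with $k=\CC$, we see that the difference lies in
$W(\CC)=\mathbb Z/2$. It has even rank, so it is zero. The two forms have the
same rank and are therefore isometric.
\end{proof}

Let $\gog$ be the sheaf of endomorphisms $\vartheta$ of $V$ such that
$q\vartheta+\vartheta^{t}q=0$. Outside $\Delta$ it is identified with
$\bigwedge^2V$.

\begin{lem}\label{kill}
Every octic bundle coincides, over the complement of a finite subset of
$\PP^2$, with an octic bundle for which $H^2(B,\gog)=0$.
\end{lem}

\begin{proof}
By Serre duality, it is enough to show that the dimension of
$\Hom(\gog,\omega_B)$ can be lowered whenever it is positive. Let
$\psi:\gog\to\omega_B$ be nonzero. Choose a point $b$, outside $\Delta$ and
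the exceptional curves, with $\psi(b)\ne0$.

The isotropic planes of $V_b$ form two conics in $P(\bigwedge^2V_b)$, which
together span this space. So there is an analytic frame $v_1,v_2,w_1,w_2$ of
$V$ near $b$ such that
\[
q(v_i,v_j)=q(w_i,w_j)=0,\qquad q(v_i,w_j)=\delta_{ij},\qquad
\psi(v_1\wedge v_2)(b)\ne0 .
\]
Let $B'\to B$ be the blowing-up of $b$, with exceptional curve $e$ locally
defined by $u=0$. Let $V'$ be the bundle which agrees with $V$ outside $e$
and is generated along $e$ by
\[
u^{-1}v_1,\quad u^{-1}v_2,\quad uw_1,\quad uw_2 .
\]
It is algebraic by GAGA. The form $q$ extends to $V'$ and is non-degenerate
along $e$, so we get an octic bundle.

Restricting to $B-\{b\}$ and extending across $b$ gives an injection
$\Hom(\gog',\omega_{B'})\subset\Hom(\gog,\omega_B)$. The pull-back of the
$2$-form $\psi(v_1\wedge v_2)$ vanishes to order exactly $1$ along $e$. So
$\psi$ sends the local section $u^{-2}v_1\wedge v_2$ of $\gog'$ to a form
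with a pole, and $\psi$ is not in the image.
\end{proof}

\begin{lem}\label{def}
An octic bundle with $H^2(B,\gog)=0$ belongs to a family of octic bundles on
$B$, parametrised by a smooth connected variety $S$, such that the
discriminant map $S\to|\Oo_{\PP^2}(8)|$ is dominant.
\end{lem}

\begin{proof}
The octic bundles on $B$ form an algebraic stack, locally of finite type. It
is enough to show that its discriminant morphism to $|\Oo_{\PP^2}(8)|$ is
smooth at the given point, and to take a smooth chart.

Consider a deformation of $(V,q)$ over an Artin local ring, and a lifting of
its discriminant across a small extension with kernel $\CC$. Locally on $B$,
the diagonal form shows that the deformation lifts with the prescribed
discriminant. Two local liftings differ by a symmetric matrix $(c_{ij})$ over
$\Oo_B$. In a frame where $q=\langle u_1,u_2,u_3,f\rangle$, they have the same
discriminant if and only if $c_{44}\in(f)$. This holds if and only if
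$(c_{ij})=q\vartheta+\vartheta^tq$ for some endomorphism $\vartheta$, that
is, if and only if the liftings are isomorphic.

So liftings with the prescribed discriminant exist locally and are locally
isomorphic. Their sheaf of automorphisms is $\gog$. The obstruction to a
global lifting therefore lies in $H^2(B,\gog)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irr}]
Let $a,b,c$ be general quartic forms on $\PP^2$, and consider
\[
V=\Oo(-3)\oplus\Oo(-2)^{\oplus2}\oplus\Oo(3),\qquad
q=2z_0z_3+az_1^2+2bz_1z_2+cz_2^2 .
\]
The discriminant $ac-b^2=0$ is the inverse image of a conic in general
position under a finite map $\PP^2\to\PP^2$. It is thus a smooth octic. The
open subset $z_0\ne0$ of the quadric bundle is the total space of
$\Oo(1)^{\oplus2}$, with fibre coordinates $z_1/z_0$ and $z_2/z_0$. The exact
sequence
\[
0\to\Oo_{\PP^2}(-6)^{\oplus2}\to\Oo_{\PP^2}(-2)^{\oplus2}\to\xi\to0
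\]
shows that $H^0(\xi)=0$, so $\xi$ is non-trivial.

Lemmas \ref{kill} and \ref{def} give a smooth projective family $Q_s$,
$s\in S$, with a marked point $0$. The fourfold $Q_0$ contains the total space
of $\Oo(1)^{\oplus2}$ over $\PP^2-\Lambda$, for a finite non-empty set
$\Lambda$. Shrinking $S$, we may assume that every $\xi_s$ is non-trivial.

Let $R$ be the space of pairs consisting of a smooth plane octic and a line
bundle of order $2$ on it. It is a finite \'etale cover of an open subset of
$|\Oo_{\PP^2}(8)|$, so has dimension $44$. The monodromy group of the smooth
plane curves of a given even degree is the full symplectic group \cite{Be1}.
Hence $R$ is irreducible, and the map $S\to R$ is dominant.

Now let $N$ be the space of symmetric $4\times4$ matrices of quadratic forms
on $\PP^2$ with smooth determinant. It has dimension $60$. Its points are
octic bundles with $V=\Oo(-1)^{\oplus4}$, and the corresponding fourfolds are
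the divisors of bidegree $(2,2)$ in $\PP^2\times\PP^3$. Again $H^0(\xi)=0$, so
we have a map $N\to R$. Two such matrices with isomorphic cokernels are
congruent under $GL_4(\CC)$, by \cite[(2.3)]{Be2}. As $60-16=44$, this map is
dominant too.

By \cite{HPT}, a very general divisor of bidegree $(2,2)$ in
$\PP^2\times\PP^3$ is not stably rational. We may choose one whose point in
$R$ lies in the image of $S$. By Lemma \ref{bir}, some $Q_{s}$ is not stably
rational. Let $T$ be a smooth connected affine curve mapping to $S$, whose
image contains $0$ and $s$. In a smooth proper family the stably rational
fibres are parametrised by a countable union of closed subsets \cite{NS}.
So only countably many $Q_t$, $t\in T$, are stably rational.

Finally, let $X_t$ be the bundle $P(\Oo\oplus\Oo(1)^{\oplus(n-4)})$ over
$Q_t$, where $\Oo(1)$ is pulled back from $\PP^2$. It is stably birational to
$Q_t$, whence (ii). The manifold $X_0$ contains the total space of
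$\Oo(1)^{\oplus(n-2)}$ over $\PP^2-\Lambda$. This is the complement in
$\PP^n$ of the closures of the fibres over $\Lambda$ of a linear projection
$\PP^n\dashrightarrow\PP^2$, whence (i).
\end{proof}

Recall from \cite{IN} that $e(X,Y)$ counts the deformations of a quasi-line
$Y$ through two general points, and that $e(X,Y)=1$ implies that $X$ is
rational. In Theorem \ref{irr} a general line $Y\subset X_0$ has
$e(X_0,Y)=1$, while the very general $X_t$ carries no quasi-line with $e=1$.
So the condition $e(X,Y)=1$ is not stable under small deformations either,
contrary to \cite[Lemma 4.7]{IN}.

\section{Some questions}

Strong rationality is stable under all small deformations precisely in
dimension at most $2$. In dimension at least $4$, even stable rationality can
be lost. The threefolds of Theorem \ref{toric} are all rational, and we have
not been able to decide the remaining case.

\begin{question}
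Are the nearby fibres in a small deformation of a strongly-rational threefold
always rational?
\end{question}

By Corollary \ref{sr}, in a counterexample every birational contraction onto
$\PP^3$ would be undefined along some curve $C$ with $K_X\cdot C>0$.

The proof of Theorem \ref{irr} uses the quadric fibration in an essential
way. One may ask whether the phenomenon is general.

\begin{question}
Given a small deformation of a rational manifold, is there, after a base
change, a small deformation of a strongly-rational manifold whose fibres are
stably birational to the given ones?
\end{question}

\end{document}
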